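\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bvec}[1]{\boldsymbol{#1}}
\newcommand{\sn}{\bvec{\sigma}\cdot\bvec{n}}
\newcommand{\st}{\bvec{\sigma}\cdot\bvec{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Real}{Re}
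\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}

\title[A short proof of self-adjointness on corner domains]{A short proof of self-adjointness for two-dimensional Dirac operators on corner domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pizzichillo and Van Den Bosch: on a piecewise $C^2$ planar domain with finitely many corners, the Dirac operator with \emph{quantum-dot} or \emph{Lorentz-scalar $\delta$-shell} boundary conditions has exactly one self-adjoint realization with domain in $H^{1/2}$.
An integration by parts against a defining function of the domain shows that a spinor in the maximal domain belongs to $H^{1/2}$ precisely when its boundary trace is square integrable.
A second integration by parts gives an energy estimate, and self-adjointness follows from the Riesz representation theorem.
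The proof uses no separation of variables, no singular integrals and no regularity theory for smooth boundaries.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a direct construction of the self-adjoint realizations in $H^{1/2}$ of two Dirac operators on planar domains with corners.

Both operators act on $\C^2$-valued functions as
\[
H:=-i\bvec\sigma\cdot\nabla=-i(\sigma_1\partial_1+\sigma_2\partial_2),
\]
where we use the \emph{Pauli matrices}
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Fix a bounded domain $\Omega\subset\R^2$ with boundary $\Sigma$, and put $\Omega^+:=\Omega$ and $\Omega^-:=\R^2\setminus\overline\Omega$. We write $\bvec n=(n_1,n_2)$ for the unit normal pointing out of $\Omega$, $\bvec t:=(-n_2,n_1)$ for the tangent, and $\gamma$ for the trace on $\Sigma$. The target space $\C^2$ is omitted from the notation for spaces of spinors.

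The \emph{quantum-dot} operator $D^Q$ models a particle confined to $\Omega$. It depends on $\eta\in(0,\pi)$, and its domain consists of the $u\in H^1(\Omega)$ with
\begin{equation}\label{eq:bcQ}
A_\eta\gamma u=\gamma u,\qquad A_\eta:=\sin(\eta)\,\st+\cos(\eta)\,\sigma_3 .
\end{equation}
The value $\eta=\pi/2$ gives the infinite mass, or MIT bag, condition.

The \emph{Lorentz-scalar $\delta$-shell} operator $D^L$ models a mass $2\mu\neq0$ concentrated on $\Sigma$. Its domain consists of the pairs $(u_+,u_-)\in H^1(\Omega^+)\times H^1(\Omega^-)$ with
\begin{equation}\label{eq:bcL}
M_\mu^+\gamma u_++M_\mu^-\gamma u_-=0,\qquad M^\pm_\mu:=\pm i\,\sn+\mu\sigma_3 .
\end{equation}

For smooth $\Sigma$, boundary conditions of these two types give self-adjoint operators, see \cite{BFSV,OV,BHSS}. Corners can destroy this property, as Le Treust and Ourmi\`eres-Bonafos \cite{LO} found for the infinite mass condition on a non-convex sector. Pizzichillo and Van Den Bosch \cite[Theorem 1.2]{PV} proved that, on a curvilinear polygon, self-adjointness is restored by relaxing $H^1$ to $H^{1/2}$. Their proof describes the domain of the adjoint through harmonic spinors, separates variables on a wedge, and passes to curved edges by a change of coordinates and a perturbation argument. Away from the corners it relies on the smooth theory.

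A second proof, which covers all Lipschitz boundaries, develops the layer potential method of \cite{AMV}. It is given by Benhellal \cite{B} in dimension three and by Behrndt, Holzmann, Stelzer and Stenzel \cite{BHSS} in dimensions two and three. Streamlined versions are due to Benhellal, Pankrashkin and Zreik \cite{BPZ} and, in every dimension, to Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP}. These arguments rest on the $L^2$-boundedness of singular integrals on Lipschitz boundaries \cite{CMM}, on jump relations, and on endpoint theorems for traces and layer potentials in $H^{1/2}$ \cite[Lemmas 4.1 and 4.2]{BHSS}.

Here we prove the theorem of \cite{PV} without any of these tools. We do not reach general Lipschitz boundaries, and we do not discuss the other self-adjoint extensions. The class of domains is that of \cite{PV,Grisvard}, except that $\Omega$ need not be simply connected.

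\begin{definition}\label{def:polygon}
The bounded domain $\Omega$ is a \emph{curvilinear polygon of class $C^2$} if every $x\in\Sigma$ has an open neighbourhood $V$ and a $C^2$ diffeomorphism $\psi=(\psi_1,\psi_2)$ from $V$ onto an open subset of $\R^2$, normalized by $\psi(x)=0$, such that $\Omega\cap V$ is one of the sets
\[
\text{(a) }\{\psi_2<0\},\qquad
\text{(b) }\{\psi_1<0\text{ and }\psi_2<0\},\qquad
\text{(c) }\{\psi_1<0\text{ or }\psi_2<0\}.
\]
In cases (b) and (c) the point $x$ is a \emph{corner}. The set of corners is denoted by $\cC$.
\end{definition}

By compactness $\cC$ is finite, and $\Sigma$ is the Lipschitz boundary of both $\Omega^+$ and $\Omega^-$. Throughout, $\cO$ stands for either of these two sets, and $\bvec n_\cO=\pm\bvec n$ for its outward normal. The space $H^{1/2}(\cO)$ consists of the restrictions to $\cO$ of elements of $H^{1/2}(\R^2)$, and the maximal domain of $H$ is
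\[
\cK(\cO):=\{u\in L^2(\cO):Hu\in L^2(\cO)\}.
\]
Inner products are antilinear in the first argument, and a subscript indicates the set of integration. We drop the superscripts $Q$ and $L$ when both operators are meant.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a curvilinear polygon of class $C^2$, let $\eta\in(0,\pi)$ and let $\mu\in\R\setminus\{0\}$. The operators $D_0^Q$ and $D_0^L$ that act as $H$ on
\begin{align*}
\D(D_0^Q)&:=\{u\in H^{1/2}(\Omega)\cap\cK(\Omega):\ \text{\eqref{eq:bcQ} holds}\},\\
\D(D_0^L)&:=\{(u_+,u_-):\ u_\pm\in H^{1/2}(\Omega^\pm)\cap\cK(\Omega^\pm),\ \text{\eqref{eq:bcL} holds}\}
\end{align*}
are self-adjoint extensions of $D^Q$ and $D^L$. They are the only self-adjoint extensions with domain contained in $H^{1/2}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:trace} below shows that the traces in these domains are $L^2$ functions, so \eqref{eq:bcQ} and \eqref{eq:bcL} make sense almost everywhere. In \cite{PV} the boundary conditions are imposed weakly. Remark~\ref{rem:weak} shows that this gives the same domains.
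\end{remark}

We will deduce Theorem~\ref{thm:main} from a statement that does not involve boundary conditions. For $u,v\in H^1(\cO)$, the divergence theorem gives Green's formula
\begin{equation}\label{eq:green}
\ip{u}{Hv}_\cO-\ip{Hu}{v}_\cO=-i\ip{\sn_\cO\,\gamma u}{\gamma v}_\Sigma .
\end{equation}

\begin{definition}\label{def:trace}
A spinor $u\in\cK(\cO)$ \emph{has an $L^2$ trace} if there is a function $\gamma u\in L^2(\Sigma)$ such that \eqref{eq:green} holds for all $v\in H^1(\cO)$.
\end{definition}

Such a function is unique because $\gamma H^1(\cO)$ is dense in $L^2(\Sigma)$, and it is the usual trace when $u\in H^1(\cO)$.

\begin{theorem}\label{thm:trace}
Let $\Omega$ be a curvilinear polygon of class $C^2$. A spinor $u\in\cK(\cO)$ belongs to $H^{1/2}(\cO)$ if and only if it has an $L^2$ trace. Moreover, \eqref{eq:green} holds for all $u,v\in H^{1/2}(\cO)\cap\cK(\cO)$.
\end{theorem}

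This statement is essentially contained in the two lemmas of \cite{BHSS} quoted above; our contribution is its elementary proof. Both implications come from one inequality, Proposition~\ref{prop:ineq}. It is applied in $\cO$ to produce the trace, and on the other side of $\Sigma$ to produce the regularity.

Several ingredients are classical. Trading a normal derivative for a tangential one in a boundary identity goes back to Rellich \cite{Rellich}. The defining function that we use at a corner is one of Rvachev's $R$-functions, see \cite{Shapiro}. Solving a first-order system by an energy estimate and duality is the method of Friedrichs \cite{Friedrichs} and of Lax and Phillips \cite{LP}. The identity behind our energy estimate also appears in \cite[Section 2]{PV}, where it excludes zero modes.

Theorem~\ref{thm:trace} is proved in Section~\ref{sec:traces} and Theorem~\ref{thm:main} in Section~\ref{sec:sa}. Appendix~\ref{sec:app} contains a mollification argument and a computation with Pauli matrices.

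\section{Boundary traces and proof of Theorem~\ref{thm:trace}}\label{sec:traces}

We equip $H^s(\R^2)$ with the norm $\norm{U}_{H^s}:=\norm{(1+|k|^2)^{s/2}\widehat U}_{L^2}$. Besides the basic theory of $H^1$ on Lipschitz domains, we use two standard facts about the whole plane.
\begin{enumerate}
\item[(F1)] \emph{Kato's inequality} \cite[Theorem 2.5]{Herbst}: $\int_{\R^2}|x|^{-1}|U|^2\le C\norm{U}_{H^{1/2}}^2$.
\item[(F2)] \emph{Interpolation} \cite[Theorem 6.4.5]{BL}: a linear operator that is bounded from $H^1(\R^2)$ to $L^2(\R^2)$ and from $L^2(\R^2)$ to $H^{-1}(\R^2)$ is bounded from $H^{1/2}(\R^2)$ to $H^{-1/2}(\R^2)$.
\end{enumerate}

The corners are handled by the following lemma.

\begin{lemma}\label{lem:rho}
There is a compactly supported Lipschitz function $\rho:\R^2\to\R$, of class $C^2$ outside $\cC$, and there are constants $c_0,C>0$, such that
\[
\rho=0\ \text{ on }\Sigma,\qquad
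\partial_{\bvec n}\rho\ge c_0\ \text{ on }\Sigma\setminus\cC,\qquad
|\Delta\rho(x)|\le C+C\sum_{c\in\cC}\frac1{|x-c|}\ \text{ for }x\notin\cC .
\]
\end{lemma}

\begin{proof}
In a chart $(V,\psi)$ of Definition~\ref{def:polygon}, put $r:=F\circ\psi$, where $F(y)$ is
\[
\text{(a) }y_2,\qquad\text{(b) }y_1+y_2+|y|,\qquad\text{(c) }y_1+y_2-|y| .
\]
Since $(y_1+y_2)^2-|y|^2=2y_1y_2$, in each case $\Omega\cap V=\{r<0\}$ and $\Sigma\cap V=\{r=0\}$. For $y\ne0$ we have $\sqrt2-1\le|\nabla F(y)|\le\sqrt2+1$ and $|\nabla^2F(y)|\le|y|^{-1}$. Hence, on compact subsets of $V$ and away from the corner, $|\nabla r|$ is bounded above and below by positive constants, and $\Delta r$ obeys the stated bound. Also $\nabla r=|\nabla r|\,\bvec n$ on $(\Sigma\cap V)\setminus\cC$.

Cover $\Sigma$ by finitely many charts $V_j$, choose nonnegative $\chi_j\in C_c^\infty(V_j)$ with $\sum_j\chi_j=1$ on $\Sigma$, and set $\rho:=\sum_j\chi_jr_j$. Every $r_j$ vanishes on $\Sigma\cap V_j$, so $\partial_{\bvec n}\rho=\sum_j\chi_j|\nabla r_j|$ on $\Sigma\setminus\cC$. The three properties follow.
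\end{proof}

\begin{proposition}\label{prop:ineq}
There is $C>0$ such that, for $\cO=\Omega^\pm$ and all $U\in H^1(\R^2)$,
\begin{equation}\label{eq:ineq}
\norm{\gamma U}_{L^2(\Sigma)}^2\le C\left(\norm{U}_{H^{1/2}(\R^2)}^2+\norm{HU}_{L^2(\cO)}^2\right).
\end{equation}
\end{proposition}

\begin{proof}
By density we may take $U\in C_c^\infty(\R^2)$. Put $X:=(\partial_1\rho)\partial_2-(\partial_2\rho)\partial_1$. From $\sigma_1\sigma_2=-\sigma_2\sigma_1=i\sigma_3$ we get
\[
\nabla\rho\cdot\nabla=i(\bvec\sigma\cdot\nabla\rho)H-i\sigma_3X .
\]
Apply the divergence theorem to $|U|^2\nabla\rho$ in $\cO$. Small discs around the corners contribute nothing in the limit, because $\nabla\rho$ is bounded and $\Delta\rho$ is integrable. We obtain
\begin{equation}\label{eq:rellich}
\pm\int_\Sigma(\partial_{\bvec n}\rho)|U|^2
=\int_\cO(\Delta\rho)|U|^2
+2\Real\ip{U}{i(\bvec\sigma\cdot\nabla\rho)HU}_\cO
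-2\Real\ip{U}{i\sigma_3XU}_\cO .
\end{equation}
The left side has modulus at least $c_0\norm{\gamma U}_{L^2(\Sigma)}^2$. The first term on the right is bounded by $C\norm{U}_{H^{1/2}}^2$, by Lemma~\ref{lem:rho} and (F1). The second is bounded by $C\norm{U}_{L^2}\norm{HU}_{L^2(\cO)}$.

For the third term, we use that $\rho$ vanishes on $\Sigma$. The function $1_\cO\rho$ is therefore Lipschitz on $\R^2$, with gradient $1_\cO\nabla\rho$. Thus $1_\cO X=\bvec b\cdot\nabla$, where the vector field
\[
\bvec b:=\bigl(-\partial_2(1_\cO\rho),\,\partial_1(1_\cO\rho)\bigr)
\]
is bounded and has zero distributional divergence on all of $\R^2$. The operator $\bvec b\cdot\nabla$ is bounded from $H^1$ to $L^2$. Since $\bvec b\cdot\nabla U=\partial_1(b_1U)+\partial_2(b_2U)$, it also extends boundedly from $L^2$ to $H^{-1}$. By (F2),
\[
|\ip{U}{i\sigma_3XU}_\cO|\le\norm{U}_{H^{1/2}}\norm{\bvec b\cdot\nabla U}_{H^{-1/2}}\le C\norm{U}_{H^{1/2}}^2 .\qedhere
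\]
\end{proof}

We also need a routine approximation lemma, which is proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:density}
Let $u\in\cK(\cO)$ be the restriction of $U\in H^{1/2}(\R^2)$. There are $U_\varepsilon\in H^1(\R^2)$ such that $U_\varepsilon\to U$ in $H^{1/2}(\R^2)$ and $HU_\varepsilon\to Hu$ in $L^2(\cO)$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
Let $u\in H^{1/2}(\cO)\cap\cK(\cO)$ and take $U_\varepsilon$ from Lemma~\ref{lem:density}. By \eqref{eq:ineq}, applied to differences, $\gamma U_\varepsilon$ converges in $L^2(\Sigma)$. Passing to the limit in \eqref{eq:green} for $U_\varepsilon$ and $v\in H^1(\cO)$, we see that the limit is an $L^2$ trace of $u$. Approximating $v$ in the same way extends \eqref{eq:green} to all $v\in H^{1/2}(\cO)\cap\cK(\cO)$.

Conversely, suppose that $u\in\cK(\cO)$ has an $L^2$ trace. For $f\in C_c^\infty(\cO)$, solve $(H+\sigma_3)W=f$ in $\R^2$ by Fourier transform. The symbol $\bvec\sigma\cdot k+\sigma_3$ is Hermitian with square $1+|k|^2$, so
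\[
W\in H^1(\R^2),\qquad\norm{W}_{H^{1/2}}=\norm{f}_{H^{-1/2}} .
\]
On $\R^2\setminus\overline\cO$ we have $HW=-\sigma_3W$. Proposition~\ref{prop:ineq}, applied on \emph{that} side of $\Sigma$, gives $\norm{\gamma W}_{L^2(\Sigma)}\le C\norm{f}_{H^{-1/2}}$. By \eqref{eq:green} with $v=W|_\cO$,
\[
\ip{u}{f}_\cO=\ip{(H+\sigma_3)u}{W}_\cO-i\ip{\sn_\cO\,\gamma u}{\gamma W}_\Sigma .
\]
Hence $|\ip{u}{f}_\cO|\le C_u\norm{f}_{H^{-1/2}}$, with $C_u$ independent of $f$. By the Hahn--Banach theorem, there is $U\in H^{1/2}(\R^2)$ with $\ip{U}{f}_{\R^2}=\ip{u}{f}_\cO$ for all $f\in C_c^\infty(\cO)$. This says that $u=U|_\cO$.
\end{proof}

\section{Self-adjointness on curvilinear polygons}\label{sec:sa}

The following notation lets us treat the two models at once.
\begin{itemize}
\item \underline{Quantum-dot}: $G:=\Omega$, $N:=2$, and
\[
\nu:=\sn,\qquad\tau:=\st,\qquad\beta:=\sin\eta .
\]
\item \underline{Lorentz-scalar}: $G:=\Omega^+\cup\Omega^-$, $N:=4$, $\gamma u:=(\gamma u_+,\gamma u_-)$, and
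\[
\nu:=\diag(\sn,-\sn),\qquad\tau:=\diag(\st,-\st),\qquad\beta:=\frac{2\mu}{1+\mu^2}.
\]
\end{itemize}
Function spaces on $\Omega^+\cup\Omega^-$ are the products of those on $\Omega^+$ and $\Omega^-$. In both cases $\nu$ and $\tau$ are Hermitian involutions of $\C^N$, and $\beta\ne0$. Green's formula reads
\begin{equation}\label{eq:greenG}
\ip{u}{Hv}_G-\ip{Hu}{v}_G=-i\ip{\nu\gamma u}{\gamma v}_\Sigma .
\end{equation}

For $x\in\Sigma\setminus\cC$, let $\Lambda(x)\subset\C^N$ be the space of boundary values allowed by \eqref{eq:bcQ} or \eqref{eq:bcL}, and let $P(x)$ be the orthogonal projection onto $\Lambda(x)^\perp$. The boundary condition is then $P\gamma u=0$. The next lemma, checked in Appendix~\ref{sec:app}, contains all that we need to know about it.

\begin{lemma}\label{lem:algebra}
On $\Sigma\setminus\cC$, the projection $P$ is of class $C^1$, and
\[
\nu\Lambda=\Lambda^\perp,\qquad\ip{\xi}{\tau\xi}=\beta|\xi|^2\quad\text{for all }\xi\in\Lambda .
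\]
\end{lemma}

We now add a mass with the sign of $\beta$: put $m:=\sign\beta$ and $H_m:=H+m\sigma_3$. In the energy estimate below, $v$ is not required to satisfy any boundary condition. This is what will produce solutions with $L^2$ traces.

\begin{lemma}\label{lem:energy}
For all $v\in H^1(G)$,
\[
\norm{v}_{L^2(G)}^2\le\norm{H_mv}_{L^2(G)}^2+\bigl(1+|\beta|^{-1}\bigr)\norm{P\gamma v}_{L^2(\Sigma)}^2 .
\]
\end{lemma}

\begin{proof}
Take $u=\sigma_3v$ in \eqref{eq:greenG}. Since $H\sigma_3=-\sigma_3H$ and $\sigma_3\,\sn=i\,\st$, we find $2\Real\ip{\sigma_3v}{Hv}_G=\ip{\gamma v}{\tau\gamma v}_\Sigma$. Therefore
\[
2\norm{v}^2+m\ip{\gamma v}{\tau\gamma v}_\Sigma=2m\Real\ip{\sigma_3v}{H_mv}_G\le\norm{v}^2+\norm{H_mv}^2 .
\]
For $\xi\in\C^N$ and $\xi':=(1-P)\xi\in\Lambda$, Lemma~\ref{lem:algebra} gives
\[
m\ip{\xi}{\tau\xi}\ge|\beta||\xi'|^2-2|\xi'||P\xi|-|P\xi|^2\ge-\bigl(1+|\beta|^{-1}\bigr)|P\xi|^2 .
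\]
Inserting this with $\xi=\gamma v(x)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly $D\subset D_0$. By Theorem~\ref{thm:trace}, formula \eqref{eq:greenG} holds for $u,v\in\D(D_0)$. Its right side vanishes because $\nu\Lambda=\Lambda^\perp$, so $D_0$ is symmetric.

Next we show that $S:=D_0+m\sigma_3$ is surjective. Fix $f\in L^2(G)$. By Lemma~\ref{lem:energy},
\[
(H_mv,P\gamma v)\longmapsto\ip{f}{v}_G,\qquad v\in H^1(G),
\]
is a well-defined bounded linear functional on a subspace of $L^2(G)\times L^2(\Sigma,\C^N)$. The Riesz representation theorem provides $u\in L^2(G)$ and $h\in L^2(\Sigma,\C^N)$ with
\[
\ip{f}{v}_G=\ip{u}{H_mv}_G+\ip{h}{P\gamma v}_\Sigma\qquad\text{for all }v\in H^1(G).
\]
Taking $v\in C_c^\infty(G)$ gives $H_mu=f$, so $u\in\cK(G)$. The same identity can then be written as
\[
\ip{u}{Hv}_G-\ip{Hu}{v}_G=-\ip{Ph}{\gamma v}_\Sigma\qquad\text{for all }v\in H^1(G).
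\]
Comparing with \eqref{eq:greenG}, we see that $u$ has the $L^2$ trace $\gamma u=i\nu Ph$. This trace takes values in $\nu\Lambda^\perp=\Lambda$, and $u\in H^{1/2}(G)$ by Theorem~\ref{thm:trace}. Hence $u\in\D(D_0)$ and $Su=f$.

A densely defined symmetric operator that is surjective is self-adjoint. Indeed, given $w\in\D(S^*)$, choose $u\in\D(S)$ with $Su=S^*w$; then $w-u\in\Ker S^*=(\Ran S)^\perp=\{0\}$. As $m\sigma_3$ is bounded and symmetric, $D_0$ is self-adjoint.

For uniqueness, let $u\in\D(D^*)\cap H^{1/2}(G)$. Testing against $C_c^\infty(G)$ shows that $u\in\cK(G)$ and $D^*u=Hu$. By Theorem~\ref{thm:trace}, $u$ has an $L^2$ trace, and \eqref{eq:greenG} gives
\begin{equation}\label{eq:weak}
\ip{\nu\gamma u}{\gamma v}_\Sigma=0\qquad\text{for all }v\in\D(D).
\end{equation}
If $\varphi:\Sigma\to\C^N$ is Lipschitz and vanishes near the corners, then $(1-P)\varphi$ is Lipschitz, so it is the trace of some $v\in\D(D)$. Such $\varphi$ are dense in $L^2(\Sigma,\C^N)$. Thus \eqref{eq:weak} implies $\nu\gamma u\in\Lambda^\perp$ almost everywhere, that is, $\gamma u\in\Lambda$ and $u\in\D(D_0)$. Any self-adjoint extension of $D$ with domain in $H^{1/2}(G)$ is therefore a restriction of $D_0$, and so equals $D_0$.
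\end{proof}

\begin{remark}\label{rem:weak}
In \cite[Section 2]{PV}, the trace of $u\in\cK(G)$ is the element of $H^{-1/2}(\Sigma)$ defined by the left side of \eqref{eq:greenG}, and the boundary condition is the one that characterizes $\D(D^*)$: this functional annihilates the traces of $\D(D)$. For $u\in H^{1/2}(G)\cap\cK(G)$ that condition is \eqref{eq:weak}. By the last paragraph of the proof and Lemma~\ref{lem:algebra}, it is equivalent to $P\gamma u=0$ almost everywhere.
\end{remark}

\appendix
\section{Two technical lemmas}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Since $\cO$ has a compact Lipschitz boundary, $\Sigma$ can be covered by open discs $B_1,\dots,B_J$ with the following property. For each $j$ there is an open disc $\Gamma_j\subset B(0,1)$ such that $x-\varepsilon\Gamma_j\subset\cO$ for all $x\in\cO\cap B_j$ and all $\varepsilon\in(0,\varepsilon_0)$.

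Choose $\chi_j\in C_c^\infty(B_j)$ with $\sum_{j\ge1}\chi_j=1$ near $\Sigma$, and put $\chi_0:=1-\sum_{j\ge1}\chi_j$ and $\Gamma_0:=B(0,1)$. Take scalar functions $\theta_j\in C_c^\infty(\Gamma_j)$ with integral $1$, and set
\[
U_\varepsilon:=\sum_{j=0}^J\theta_{j,\varepsilon}*(\chi_jU),\qquad\theta_{j,\varepsilon}:=\varepsilon^{-2}\theta_j(\cdot/\varepsilon).
\]
Then $U_\varepsilon\in H^1(\R^2)$ and $U_\varepsilon\to U$ in $H^{1/2}(\R^2)$.

Let $f_j\in L^2(\R^2)$ be the extension by zero of $H(\chi_ju)\in L^2(\cO)$. For small $\varepsilon$ and $x\in\cO$, the set $x-\varepsilon\Gamma_j$ either lies in $\cO$ or does not meet the support of $\chi_j$. In both cases $H(\theta_{j,\varepsilon}*(\chi_jU))(x)=(\theta_{j,\varepsilon}*f_j)(x)$. Hence $HU_\varepsilon\to\sum_jf_j=Hu$ in $L^2(\cO)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:algebra}]
The matrices $\sn$, $\st$ and $\sigma_3$ are pairwise anticommuting Hermitian involutions, and they are of class $C^1$ on $\Sigma\setminus\cC$.

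In the quantum-dot case, $A_\eta$ is a Hermitian involution and $P=\frac12(1-A_\eta)$. Since $\sn$ anticommutes with $A_\eta$, it exchanges the eigenspaces $\Lambda$ and $\Lambda^\perp$. For $\xi\in\Lambda$,
\[
\ip{\xi}{\tau\xi}=\tfrac12\ip{\xi}{(\tau A_\eta+A_\eta\tau)\xi}=\sin(\eta)|\xi|^2 .
\]

In the Lorentz-scalar case, multiplication by $\sigma_3$ turns \eqref{eq:bcL} into $\st\,(\xi_+-\xi_-)=\mu(\xi_++\xi_-)$. Thus $\Lambda$ consists of the vectors
\[
\xi=\bigl((1+\mu\,\st)w,\ (1-\mu\,\st)w\bigr),\qquad w\in\C^2 .
\]
In particular $\dim\Lambda=2$ and $P$ is of class $C^1$. For both signs,
\[
(1\pm\mu\,\st)\,\sn\,(1\pm\mu\,\st)=(1-\mu^2)\,\sn .
\]
So $\nu\Lambda\subset\Lambda^\perp$, with equality by dimension. Finally, $\ip{\xi}{\tau\xi}=4\mu|w|^2$ and $|\xi|^2=2(1+\mu^2)|w|^2$.
\end{proof}

\end{document}
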